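\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
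\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Universality for smoothings of Stanley-Reisner schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every system of polynomial equations over $\Z$ we attach a
three-dimensional Cohen-Macaulay complex whose Stanley-Reisner scheme is
smoothable if and only if the system has a complex solution. The question
whether a Stanley-Reisner ring is a limit of graded domains is universal in the
same sense, in every characteristic. Moreover, every singularity of finite
type over $\Z$ occurs on the Hilbert scheme along the smoothings of some
Stanley-Reisner surface.
\end{abstract}


\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field and $X$ a simplicial complex on the
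vertices $0,\dots,n$. The non-faces of $X$ generate a squarefree monomial ideal
$I_X$, and we write
\[
A_X:=k[x_0,\dots,x_n]/I_X,\qquad \PP(X):=\Proj A_X\subseteq\PP^n .
\]
A {\it smoothing} of $\PP(X)$ is a flat projective morphism to a smooth curve
having $\PP(X)$ as one fiber and a smooth general fiber. It is
{\it embedded} if it is a family of subschemes of $\PP^n$.

Altmann and Christophersen \cite{AC1} showed that the modules $T^1$ and $T^2$
of $A_X$ are sums of relative cohomology groups of subsets of $X$. So the first
order deformations and the obstruction space can be read off from the complex,
and one may hope for a similar description of the $X$ for which $\PP(X)$ is
smoothable. We prove that this problem contains the solvability problem for
arbitrary polynomial equations.

Our principal result is Theorem~\ref{main}. It attaches to every simple
matroid $M$ of rank three an explicit three-dimensional Cohen-Macaulay complex
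$X$ such that, over $\C$,
\[
\PP(X)\text{ is smoothable}\quad\Longleftrightarrow\quad
M\text{ is realizable}.
\]
By Mn\"ev's theorem, the right hand side can express the solvability of any
system of equations over $\Z$, see Corollary~\ref{equations}.
For such an equivalence one has to control {\em all} smoothings of $\PP(X)$,
without knowing the versal base space. We do this by building one circle into
$X$ for each element of $M$. On any smoothing these circles give holomorphic
$1$-forms, and the values of the forms at a general point realize $M$.

Two further theorems complete the picture. Theorem~\ref{domain} gives
Cohen-Macaulay rings $A_X$ which are limits of graded domains over exactly
those $k$ over which a given matroid is realizable. Here the realization is
recovered from syzygies, and the characteristic is arbitrary.
Theorem~\ref{murphy} shows that Murphy's law holds along the smoothings of
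$\PP(X)$ for shellable flag complexes of dimension two, which is the smallest
possible dimension. The Fano plane, introduced in Example~\ref{fano},
accompanies all three results.

Murphy's law for Hilbert schemes is due to Vakil \cite{Va}; our passage from
threefolds to surfaces follows his. The results closest to Theorem~\ref{main}
are those of Katz and Payne \cite{KP} and Cartwright \cite{Ca2}, who relate the
lifting of tropical fans and of tropical divisors to matroids. There the
ambient torus, or the rank of the divisor, is prescribed, whereas we are given
nothing but the special fiber. Topological restrictions on degenerations of
surfaces were found in \cite{Ca1}, and obstructions for the matroid complexes
themselves are studied in \cite{Wa}. On the constructive side, the degeneration
in Lemma~\ref{pencils} is known from the work of Brion \cite{Br}, Ardila and
Boocher \cite{AB}, and Li \cite{Li}. Blow-ups of $\PP^3$ in points and lines
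were used to encode configurations by Achinger and Zdanowicz \cite{AZ}.

The paper \cite{AC1} grew out of Popescu's question about smoothing $\PP(X)$
when $X$ is a sphere, and manifolds are taken up in \cite{AC2}. We do not
classify the smoothable spheres, and our complexes are not manifolds. The
results below show that a combinatorial answer for spheres cannot come from
a simple criterion valid for all Cohen-Macaulay complexes. One way in which
spheres behave better is noted at the end of Section~\ref{sing}.


\section{Degenerations in terms of the matroid}\label{degen}

\begin{nota}
Our reference for matroids is \cite{Ox}. A matroid $N$ on a set $E$ has no
loops and is identified with its complex of independent sets. The letters $B$
and $c$ denote bases and circuits. Replacing each element by $d$ parallel
copies gives the matroid $N^{(d)}$. Matroid complexes are shellable \cite{Bj}.
For the theorems of Reisner and Hochster on $A_X$ we refer to
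\cite[Ch.~5]{BH}.
\end{nota}

A simple matroid $M$ of rank three on $E_0$ has a realization scheme $R(M)$
over $\Z$. It parametrizes lines $(\ell_i)_{i\in E_0}$ in $\PP^2$ such that the
determinant of three lines is zero for dependent triples and invertible for
bases. We use Mn\"ev's theorem in two forms.
\begin{itemize}
\item[(M1)] For each affine scheme $\cV$ of finite type over $\Z$ there is an
$M$ such that, for all algebraically closed $k$, $M$ is realizable over $k$ if
and only if $\cV(k)\ne\emptyset$ (\cite[Thm.~I.14]{La}, see also \cite{Ca2}).
\item[(M2)] Up to smooth morphisms, each singularity of finite type over $\Z$
occurs on some $R(M)$ \cite{LV}.
\end{itemize}
The incidence schemes of \cite{LV} also have marked points. These are either
intersections of the lines or move freely, so they do not affect (M2).

\begin{example}\label{fano}
The Fano matroid $F_7$ has seven elements and seven flats of rank two, each
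with three elements. On $R(F_7)$ the equation $2=0$ holds, and $F_7$ is
realizable precisely in characteristic two.
\end{example}

Let $C$ be flat and projective over a noetherian base, and let $D\subseteq C$
be a union of disjoint sections. Denote by $\cI_i$ the ideal of the preimage of
$D$ under the $i$-th projection of the fiber power $C^E$. We define
\[
Z_N(C,D)\subseteq C^E\quad\text{by the ideal}\quad
\sum_{c}\ \prod_{i\in c}\cI_i .
\]
This commutes with base change. It also commutes with taking preimages under
a map $C'\to C$.

\begin{lemma}\label{flat}
$Z_N(C,D)$ is flat over the base. If the base is $\Spec k$ and $C$ is reduced,
then $Z_N(C,D)$ is the reduced union of the $C^B\times D^{E\setminus B}$.
\end{lemma}

\begin{proof}
Locally on the base, $C^E$ is covered by products of affine open sets $U_i$
containing $D$. As modules over the base, we may split
$\cO(U_i)=I_i\oplus\cO(D)$, with $I_i$ the ideal of $D$. The coordinate ring of
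$Z_N(C,D)$ on $\prod U_i$ is then
\[
\bigoplus_{f\in N}\ \bigotimes_{i\in f}I_i\otimes\bigotimes_{i\notin f}\cO(D).
\]
It is flat, and it injects into the product over all $B$ of the coordinate
rings of $\prod_{i\in B}U_i\times D^{E\setminus B}$.
\end{proof}

Now let $\varphi_i:\PP^r\dashrightarrow\PP^1$, $i\in E$, be linear projections.
Algebraic independence of the rational functions $\varphi_i$ defines a matroid
$N$. Let $Y\subseteq(\PP^1)^E$ be the closure of the image of $\PP^r$, and let
$\mathfrak q\subseteq k[a_i,b_i\mid i\in E]$ be its multihomogeneous prime ideal.
We put $o:=(1:0)$ and $b_c:=\prod_{i\in c}b_i$.

\begin{lemma}\label{pencils}
Choose the coordinates $(a_i:b_i)$ on each factor generally.\\
{\rm (i)} For each circuit $c$, the ideal $\mathfrak q$ contains a form $F_c$
which is multilinear in the pairs $(a_i,b_i)$, $i\in c$, and in which $b_c$ has
coefficient $1$.\\
{\rm (ii)} The initial ideal of $\mathfrak q$ for the degree in the $b_i$ is
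generated by the $b_c$. In particular, $Z_N(\PP^1,o)$ is a flat limit of
translates of $Y$ under $\PGL_2^E$.\\
{\rm (iii)} $Y$ is normal.
\end{lemma}

\begin{proof}
(i) Let $j\in c$. The generic fiber of $(\varphi_i)_{i\in c\setminus j}$ is
open in a linear space. Hence the field generated by these functions is
algebraically closed in $k(\PP^r)$, and so it contains $\varphi_j$. Thus the
equation $F_c$ of the image of $Y$ in $(\PP^1)^c$ has degree one in each
factor. In general coordinates it does not vanish at the point where all $a_i$
are zero.

(ii) By (i), the initial ideal contains all $b_c$, so the corresponding flat
limit $Y_0$ lies in $Z_N(\PP^1,o)$. For each basis $B$, the variety $Y$ maps
onto $(\PP^1)^B$, hence so does $Y_0$. This forces
$Y_0\supseteq(\PP^1)^B\times o^{E\setminus B}$. Therefore the initial ideal is
contained in $\bigcap_B(b_i\mid i\notin B)$, which is generated by the $b_c$.

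(iii) By (ii), the class of $Y$ is a sum of distinct Schubert classes of the
flag variety $(\PP^1)^E$. Every subvariety with this property is normal, in
any characteristic, by \cite[Thm.~1]{Br}.
\end{proof}

Next we pass to simplicial complexes. Let $\Gamma$ be a connected graph with
vertex set $V$ and at least one edge. Let $S\subset V$ be a subset containing
exactly one end of each edge. We order $V$ by setting $s<v$ for each edge
$\{s,v\}$ with $s\in S$, and we give $V^E$ the product order. For $u\in V^E$ put
$\supp u:=\{i\mid u_i\notin S\}$.

\begin{definition}\label{XN}
$X_N(\Gamma)$ is the complex of chains in the poset
$\{u\in V^E\mid\supp u\in N\}$.
\end{definition}

This is the usual triangulation by monotone paths of the cubical complex
\begin{equation}\label{cubes}
|X_N(\Gamma)|=\bigcup_B\,|\Gamma|^B\times S^{E\setminus B}
\ \subseteq\ |\Gamma|^E .
\end{equation}
Its dimension is the rank of $N$. We also regard $S$ as a set of coordinate
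points on the curve $\PP(\Gamma)$. The Segre embedding places
$Z_N(\PP(\Gamma),S)$ in the projective space with coordinates $x_u$,
$u\in V^E$. The next lemma uses Hibi's straightening relations \cite{Hi}.

\begin{lemma}\label{straight}
For the weights $w(x_u)=-(\#\supp u)^2$, the initial scheme of
$Z=Z_N(\PP(\Gamma),S)$ is $\PP(X_N(\Gamma))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flat}, the coordinate ring of $Z$ has in degree $\nu\geq1$ the
following basis. It consists of the tuples $(m_i)_{i\in E}$ of non-zero
monomials of degree $\nu$ in $A_\Gamma$ such that the $i$ for which $m_i$
involves a vertex outside $S$ form an independent set. Sorting the factors of
each $m_i$ identifies these tuples with the multichains
$u^1\leq\dots\leq u^\nu$ of our poset. So the two coordinate rings have the
same Hilbert function, and one inclusion of ideals suffices.

If $\supp u\notin N$, then $x_u$ vanishes on $Z$. Let $u,v$ be incomparable and
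suppose that $x_ux_v$ does not vanish on $Z$. Then $u_i$ and $v_i$ are
comparable for all $i$, and $x_ux_v=x_{u\wedge v}\,x_{u\vee v}$ on $Z$. The
supports on the right are the intersection and the union of $\supp u$ and
$\supp v$, and neither of the latter contains the other. Hence $x_ux_v$ has the
strictly larger weight.
\end{proof}

It remains to arrange that $Y$ is smooth. For this we enlarge the matroid.

\begin{definition}\label{enlarge}
Let $M$ be a simple matroid of rank three on $E_0$, let $\mathcal F$ be its set
of flats of rank two, and let $m\geq5$. We denote by $M_m$ the simple matroid
of rank three on
\[
E:=E_0\sqcup\mathcal F\sqcup\{1,\dots,m\}
\]
in which a triple is dependent if and only if it lies in $F\cup\{F\}$ for some
$F\in\mathcal F$.
\end{definition}

This is a matroid because two of the sets $F\cup\{F\}$ share at most one
element. Its restriction to $E_0$ is $M$.

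Suppose that $M$ is realized over $k$ by lines $\ell_i$ in a plane
$\Pi\subset\PP^3$. The lines of a flat $F$ meet in a point $p_F$. Choose a
general line $\ell_F\subset\PP^3$ through each $p_F$, and $m$ further general
lines $\ell_1,\dots,\ell_m$. We now have lines indexed by $E$ which meet only
at the points $p_F$. Let $\varphi_i$ be the projection from $\ell_i$, and let
$Y\subseteq(\PP^1)^E$ be as above.

\begin{proposition}\label{threefold}
The matroid of the $\varphi_i$ is $M_m$. The variety $Y$ is obtained from
$\PP^3$ by blowing up the points $p_F$ and then the strict transforms of all
the lines. In particular, it is a smooth threefold.
\end{proposition}

\begin{proof}
The fiber of $\varphi_i$ through a general point $x$ is the plane spanned by
$x$ and $\ell_i$. These planes are distinct, and a triple is dependent if and
only if its three planes share a line. If two of the three lines meet at $p$,
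this line has to be $\overline{xp}$, and it lies in the third plane exactly
when the third line contains $p$. If the three lines are skew, their common
transversals sweep out a quadric, which misses $x$. So the dependent triples
are the concurrent ones, as claimed.

Let $W$ be the blow-up. It is smooth, since the strict transforms of the lines
are disjoint. The ideal of each $\ell_i$ becomes invertible on $W$, so we get a
morphism $W\to Y$. It is birational because three independent planes meet in
one point. By Lemma~\ref{pencils}(iii) and Zariski's main theorem, it suffices
to show that no irreducible curve $\gamma\subset W$ is contracted by all
$\varphi_i$.

If the image of such a $\gamma$ in $\PP^3$ is a curve, then it lies in a plane
through each of $\ell_1,\dots,\ell_5$. Hence it is a line meeting five general
lines, which is impossible. A fiber of the exceptional divisor over the strict
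transform of $\ell_i$ is mapped isomorphically by $\varphi_i$. Otherwise,
$\gamma$ is the strict transform of a curve in the exceptional plane over some
$p_F$. On this plane the $\varphi_i$, $i\in F\cup\{F\}$, are the projections
from the directions of the $\ell_i$. The curve would be a line containing all
these directions. This is impossible since $\ell_F\not\subset\Pi$.
\end{proof}


\section{Smoothings and the topology of $X$}\label{topology}

In this section $k=\C$. Let $\cX\to\Delta$ be a proper flat holomorphic map to
a disc, with central fiber $\cX_0=\PP(X)$. The following proposition is the
base change argument of Du Bois and Jarraud \cite{DJ}, with products taken into
account.

\begin{proposition}\label{algebra}
For all small $t$ there is an isomorphism of graded algebras
$H^\bullet(|X|,\C)\simeq H^\bullet(\cX_t,\cO)$.
\end{proposition}

\begin{proof}
The map $\PP(X)\to|X|$ given by $x\mapsto(|x_i|/\sum_j|x_j|)_i$ and the
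inclusion $\C\subset\cO$ give algebra homomorphisms
\[
H^\bullet(|X|,\C)\to H^\bullet(\PP(X),\C)\to H^\bullet(\PP(X),\cO).
\]
The composition is an isomorphism for a simplex. For a union of subcomplexes
$X=X'\cup X''$, the sequence
\[
0\to\cO_{\PP(X)}\to\cO_{\PP(X')}\oplus\cO_{\PP(X'')}\to
\cO_{\PP(X'\cap X'')}\to0
\]
is exact, and so is the corresponding sequence of constant sheaves. By
induction and the five lemma, the composition is always an isomorphism.

Since the map $\pi:\cX\to\Delta$ is proper, $H^\bullet(\cX_0,\C)$ is the direct
limit of the cohomology algebras of the preimages of smaller discs. After
shrinking $\Delta$, the first homomorphism therefore lifts to an algebra
homomorphism $H^\bullet(|X|,\C)\to H^\bullet(\cX,\C)$. It follows that
$R^j\pi_*\cO_\cX\to H^j(\cX_0,\cO)$ is surjective for all $j$. By the long
exact sequence, multiplication by $t$ is injective on all the coherent sheaves
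$R^j\pi_*\cO_\cX$. So they are free near $0$, and their fibers are the
$H^j(\cX_t,\cO)$. The image of a basis of $H^j(|X|,\C)$ is a basis of the fiber
at $0$, hence of all nearby fibers.
\end{proof}

\begin{corollary}\label{forms}
Assume that $X$ is connected and that $\cX_t$ is smooth and projective for
$t\neq0$. Let $(e_i)_{i\in E}$ be non-zero classes in $H^1(|X|,\C)$. Then the
subsets $f\subseteq E$ with $\prod_{i\in f}e_i\neq0$ form a matroid which is
realizable over $\C$.
\end{corollary}

\begin{proof}
Fix a small $t\neq0$. By the proposition, $\cX_t$ is connected. By Hodge
theory, the algebra $H^\bullet(\cX_t,\cO)$ is the complex conjugate of the
algebra of global holomorphic forms. So the $e_i$ correspond to holomorphic
$1$-forms $\omega_i$, and $\prod_{i\in f}e_i=0$ if and only if
$\bigwedge_{i\in f}\omega_i$ vanishes identically. Choose a point $x$ outside
the zero sets of the finitely many non-zero products. The cotangent vectors
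$\omega_i(x)$ are the required realization.
\end{proof}

Let $Q$ be the quadrangle with vertices $+,0,-,\infty$ in cyclic order, and put
$S=\{+,-\}$. Denote by $\iota$ the reflection exchanging $+$ and $-$. The group
$\langle\iota\rangle^E$ acts on $X_N(Q)$. In the Appendix we show that, for
$N=M_m$ and a suitable $m$, there is a subgroup $G$ such that
$X_N(Q)\to X_N(Q)/G$ is a covering of simplicial complexes and the quotient is
Cohen-Macaulay over $\C$.

\begin{theorem}\label{main}
Let $M$ be a simple matroid of rank three and $N=M_m$. Let $X$ be either the
three-dimensional complex $X_N(Q)$ or its Cohen-Macaulay quotient from
Proposition~\ref{quotient}. Then the following are equivalent.\\
{\rm (i)} $M$ is realizable over $\C$.\\
{\rm (ii)} $\PP(X)$ has an embedded smoothing.\\
{\rm (iii)} $\PP(X')$ has a smoothing for some complex $X'$ which is homotopy
equivalent to $X$.
\end{theorem}

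\begin{proof}
We first note that a finite covering $\widetilde X\to X'$ of simplicial
complexes induces a finite \'etale map $\PP(\widetilde X)\to\PP(X')$, given by
$x_v\mapsto\sum_{u\mapsto v}x_u$. Indeed, the preimage of the chart
$D_+(x_v)=\Spec A_{\link(v)}$ is the disjoint union of the charts $D_+(x_u)$,
and each of them is mapped isomorphically. The implication
(ii)$\Rightarrow$(iii) is trivial.
\vspace{0.5ex}\\
{\em Step 1. (iii) implies (i).}\\
There is a finite covering $\widetilde X\to X'$ with $\widetilde X$ homotopy
equivalent to $X_N(Q)$. Restrict the given smoothing to a small disc. A
neighborhood of the central fiber retracts onto it, so the covering
$\PP(\widetilde X)\to\PP(X')$ extends to the total space. We obtain a proper
flat family with central fiber $\PP(\widetilde X)$ whose other fibers are
smooth and projective.

The space \eqref{cubes} is connected, since $N$ has no loops. Let $e_i$ be the
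pull-back of the generator of $H^1(|Q|,\C)$ under its $i$-th projection. If
$f\in N$, then the projection to the torus $|Q|^f$ has a section, so
$\prod_{i\in f}e_i\ne0$. If $f\notin N$, then this projection misses all points
without a coordinate in $S$, so $\prod_{i\in f}e_i=0$. By
Corollary~\ref{forms}, $N$ is realizable, and so is its restriction $M$.
\vspace{0.5ex}\\
{\em Step 2. If (i) holds, then $\PP(X_N(Q))$ has a
$\langle\iota\rangle^E$-invariant smoothing.}\\
Consider the flat family of complete intersections $C_t\subset\PP^3$ given by
\[
x_+x_-=t\,(x_0^2+x_\infty^2),\qquad
x_0x_\infty=t\,(x_++x_-)(x_0+x_\infty).
\]
Each $C_t$ is $\iota$-invariant and contains the two points of $S$, and
$C_0=\PP(Q)$. Put $s=x_++x_-$ and $y=x_+-x_-$. Then $C_t$ is the double cover
$y^2=s^2-4t(x_0^2+x_\infty^2)$ of the conic $x_0x_\infty=ts(x_0+x_\infty)$. For
general $t$ the conic is smooth and there are four distinct branch points. So
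$C_t$ is an elliptic curve with an $\iota$-invariant map $\pi:C_t\to\PP^1$, and
$S$ is the reduced fiber over a point, which we take to be $o$.

Embed $(\PP^3)^E$ by the Segre map. In the Hilbert scheme of the ambient
space, let $\cH$ be the closure of the locus of smooth
$\langle\iota\rangle^E$-invariant subschemes. Let $Y$ be the smooth threefold
of Proposition~\ref{threefold}. By Kleiman's transversality theorem \cite{Kl},
the preimage of $gY$ under $\pi^E:C_t^E\to(\PP^1)^E$ is smooth for general
$g\in\PGL_2^E$. Since $\pi^E$ is finite and flat, taking preimages preserves
flat families. Hence $\cH$ contains the preimages of all translates of $Y$ and
of their limits. By Lemma~\ref{pencils}(ii), it contains $Z_N(C_t,S)$ for
general $t$. By Lemma~\ref{flat}, it contains $Z_N(\PP(Q),S)$. The
one-parameter group of Lemma~\ref{straight} commutes with
$\langle\iota\rangle^E$, so it preserves $\cH$. Thus $\cH$ contains
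$\PP(X_N(Q))$. The normalization of a general curve through this point in $\cH$
gives the smoothing.
\vspace{0.5ex}\\
{\em Step 3. (i) implies (ii).}\\
If $X=X_N(Q)/G$, then $G$ acts freely on the special fiber of the family of
Step~2, hence on the whole family after shrinking the base. The quotient is a
smoothing of $\PP(X)$, and $\cO(1)$ descends to it. So for both choices of $X$
we have a smoothing with a line bundle extending $\cO_{\PP(X)}(1)$. By
Hochster's formula $H^1(\PP(X),\cO(1))=0$. Therefore the coordinates extend,
and near the special fiber they embed the family in $\PP^n$.
\end{proof}

\noindent
{\bf Example \ref{fano}.2} (continued)
For $M=F_7$ and $m=5$, the matroid $N$ has $19$ elements and
$\binom{19}{3}-7\cdot4=941$ bases. The space $|X_N(Q)|$ is a union of
$941\cdot2^{16}$ three-dimensional tori. No complex of its homotopy type has a
smoothable Stanley-Reisner scheme over $\C$.
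\vspace{1ex}

Combining Theorem~\ref{main} with (M1), we obtain

\begin{corollary}\label{equations}
For every finite system of polynomial equations over $\Z$ there is a
three-dimensional complex $X$, Cohen-Macaulay over $\C$, such that $\PP(X)$ is
smoothable over $\C$ if and only if the system has a complex solution.
\end{corollary}


\section{Arbitrary characteristic and deformations to domains}\label{char}

We return to an arbitrary algebraically closed field $k$. Instead of
holomorphic forms we will use the fact that a Hilbert-Burch matrix survives
every deformation. Let $N$ be a matroid of rank $r$ on $E$ in which every
circuit has at least four elements. Put
\[
P:=k[a_{ij},b_{ij}\mid i\in E,\ 1\leq j\leq3],\qquad
\Theta_i:=\begin{pmatrix}0&a_{i2}&a_{i3}\\ b_{i1}&b_{i2}&0\end{pmatrix}.
\]
Let $J\subset P$ be generated by the $2\times2$ minors of all $\Theta_i$, that
is, by the $a_{ij}b_{il}$ with $j>l$. We define a complex $X=X[N]$ on
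$6\cdot\#E$ vertices by
\[
I_X:=J+\sum_c\ \prod_{i\in c}(b_{i1},b_{i2},b_{i3}).
\]
A facet is given by a basis $B$, together with one of the sets
\begin{equation}\label{facets}
\{a_{i1},a_{i2},a_{i3},b_{i3}\},\quad
\{a_{i1},a_{i2},b_{i2},b_{i3}\},\quad
\{a_{i1},b_{i1},b_{i2},b_{i3}\}
\end{equation}
for each $i\in B$, and the set $\{a_{i1},a_{i2},a_{i3}\}$ for each $i\notin B$.

\begin{lemma}\label{CM}
$A_X$ is Cohen-Macaulay.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of the polynomial ring in the six variables of one
block by the minors of $\Theta_i$, and let
$\mathfrak b=(b_{i1},b_{i2},b_{i3})\subset A$. The rings $A$ and $A/\mathfrak b$
are Cohen-Macaulay of dimension $4$ and $3$, so the module $\mathfrak b$ has
depth $4$. A shelling partitions $N$ into intervals $[f_\nu,B_\nu]$. Sort the
monomials of $A_X$ according to the interval containing the set of those $i$
for which some $b_{ij}$ occurs. This filters $A_X$ by ideals with quotients
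\[
\mathfrak b^{\otimes f_\nu}\otimes A^{\otimes(B_\nu\setminus f_\nu)}\otimes
(A/\mathfrak b)^{\otimes(E\setminus B_\nu)} .
\]
All of them have depth and dimension $3\cdot\#E+r$.
\end{proof}

Let $R=k[[t]]$ and $P_R=P\otimes_kR$. By a {\it graded deformation} of $A_X$ we
mean a quotient $P_R/\cI$ by a homogeneous ideal which is flat over $R$ and
reduces to $A_X$ modulo $t$.

\begin{lemma}\label{matrices}
For every graded deformation of $A_X$, the $\Theta_i$ lift to matrices
$\widetilde\Theta_i$ of linear forms in $P_R$ whose $2\times2$ minors lie in
$\cI$.
\end{lemma}

\begin{proof}
The relations among the monomials $q_\alpha$ generating $J$ are generated by
those involving two monomials. Such a relation is a Koszul relation if the
monomials are coprime. Otherwise it is the linear relation given by a row of
some $\Theta_i$.

Lift the $q_\alpha$ to quadrics $\tilde q_\alpha\in\cI$, and let $\cJ$ be the
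ideal they generate. By our assumption on the circuits, $I_X$ and $J$ agree in
degrees $\leq3$. By flatness and Nakayama's lemma, so do $\cI$ and $\cJ$. For a
linear relation $\sum l_\alpha q_\alpha=0$ we get
\[
\textstyle\sum l_\alpha\tilde q_\alpha\in\cI_3\cap tP_R=t\cI_3=t\cJ_3 .
\]
Hence all relations lift, and $P_R/\cJ$ is flat over $R$.

Likewise, the minors of any lifts of the $\Theta_i$ define a flat deformation
of $P/J$, because the rows still give relations. To first order, every
embedded deformation arises in this way. For a single block this is the
deformation theorem for Cohen-Macaulay ideals of codimension two, see
\cite{Sch} or \cite[\S8]{Ha}. In general $P/J=A^{\otimes E}$, so the
restriction of an element of $\Hom_P(J,P/J)$ to the ideal $J_i$ of the $i$-th
block lies in $\Hom(J_i,A)\otimes_kA^{\otimes(E\setminus i)}$. It is therefore
induced by a perturbation of $\Theta_i$. For elements of degree zero we may
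take perturbations by linear forms.

Suppose now that the minors of some lifts of the $\Theta_i$ generate $\cJ$
modulo $t^\nu$. Modulo $t^{\nu+1}$, the two ideals are flat liftings of the
same ideal, so they differ by an element of $\Hom_P(J,P/J)_0$. We can remove
the difference by adding to the matrices $t^\nu$ times matrices of linear
forms. Passing to the limit proves the lemma.
\end{proof}

\begin{theorem}\label{domain}
For the Cohen-Macaulay complex $X=X[N]$ and any algebraically closed field $k$,
the following are equivalent.\\
{\rm (i)} $N$ is realizable over $k$.\\
{\rm (ii)} $I_X$ is an initial ideal of a homogeneous prime ideal of $P$.\\
{\rm (iii)} Some graded deformation of $A_X$ is a domain.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Realize $N$ by linear forms $l_i(y_1,\dots,y_r)$ and
apply Lemma~\ref{pencils} to the projections $(y_0:l_i)$. Let $\mathfrak p$ be
the kernel of
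\[
P\to\big(k[a_i,b_i]/\mathfrak q\big)[z_{ij}],\qquad
a_{ij}\mapsto a_iz_{ij},\quad b_{ij}\mapsto b_iz_{ij}.
\]
It is a homogeneous prime. It contains the $a_{ij}b_{il}-a_{il}b_{ij}$, and it
contains the forms obtained from $F_c$ by substituting $(a_{ij_i},b_{ij_i})$
for $(a_i,b_i)$, for any choice of the $j_i$. Take a term order which compares
monomials of equal degree first by their degree in the $b_{ij}$, and then by
the weight which is $j$ on $a_{ij}$ and $0$ on $b_{ij}$. Then
$\ini(\mathfrak p)\supseteq I_X$.

In a monomial outside $J$, the factors $b_{il}$ of each block carry the largest
second indices. So such a monomial is determined by its image
$a^\alpha b^\beta z^\gamma$ in the polynomial ring. If it lies outside $I_X$,
then the support of $\beta$ is independent. By Lemma~\ref{pencils}(ii), these
images are linearly independent modulo $\mathfrak q$. Hence
$\ini(\mathfrak p)=I_X$.

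(ii)$\Rightarrow$(iii). Take the Gr\"obner degeneration. Its generic fiber is
isomorphic to $(P/\mathfrak p)\otimes_kk((t))$, which is a domain because $k$
is algebraically closed.

(iii)$\Rightarrow$(i). Let $\cX=\Proj P_R/\cI$ be integral and flat over $R$,
of relative dimension $\delta=\dim X$. The matrices $\widetilde\Theta_i$ of
Lemma~\ref{matrices} have rank at most one on $\cX$. On the open set $U$ where
none of them vanishes, their column spaces define morphisms
$\lambda_i:U\to\PP^1_R$. Let $\cG\subseteq\cX\times_R(\PP^1_R)^E$ be the closure
of the graph. It is integral, projective and flat over $R$, so its special
fiber $\cG_0$ has pure dimension $\delta$.

Every facet of $X$ contains exactly two of the four variables in $\Theta_i$.
For $T\subseteq E$, the locus in $\PP(X)$ where precisely the $\Theta_i$ with
$i\in T$ vanish thus has dimension $\delta-2\cdot\#T$. Over this locus the
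fibers of $\cG$ have dimension at most $\#T$. Hence the part of $\cG_0$ lying
over the complement of $U$ has dimension less than $\delta$. It follows that
$\cG_0$ is, as a set, the union of the closures of the graphs over the
components of $\PP(X)$.

On a component belonging to the basis $B$, the second row of $\Theta_i$ is zero
for $i\notin B$, so $\lambda_i$ is constant. A dependent set $f$ is contained in
no basis. Therefore $\cG_0\to(\PP^1)^f$ is not surjective. Since $\cG$ is
proper, the map $(\lambda_i)_{i\in f}$ is not dominant on the generic fiber.

Let $K=k((t))$, and regard the $\lambda_i$ as elements of the function field
$L$ of $\cX$. The map $\cX\to\Spec R$ is smooth at the generic points of
$\PP(X)$, hence also at the generic point of $\cX$. If the differentials
$d\lambda_i\in\Omega_{L/K}$, $i\in f$, were linearly independent, then
$(\lambda_i)_{i\in f}$ would be generically smooth and so dominant. Thus they
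are linearly dependent for every dependent $f$.

For a basis $B$, take the facet which uses the middle set in \eqref{facets} for
all $i\in B$. On this component $\lambda_i=b_{i2}/a_{i2}$ for $i\in B$, and
these functions have independent differentials. Since $\Omega_{\cX/R}$ is
locally free at the generic point of the component, the $d\lambda_i$, $i\in B$,
are independent in $\Omega_{L/K}$ as well. So the $d\lambda_i$ realize $N$ over
$L$. By the Nullstellensatz, $N$ is realizable over $k$.
\end{proof}

The passage to differentials in the last step is Ingleton's way of linearizing
an algebraic matroid \cite{In}. In positive characteristic it works here
because the special fiber guarantees separability.

The assumption on the circuits costs nothing. Given a simple matroid $M$,
replace each element by two elements in series. This doubles the size of each
circuit and does not change the fields over which the matroid is realizable.
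With (M1) we get

\begin{corollary}\label{allchar}
For every affine scheme $\cV$ of finite type over $\Z$ there is a complex $X$,
Cohen-Macaulay over every field, with the following property. Over an
algebraically closed field $k$, the ring $A_X$ has a graded deformation which is
a domain if and only if $\cV(k)\neq\emptyset$.
\end{corollary}

\noindent
{\bf Example \ref{fano}.3} (continued)
The dual of $F_7$ has seven circuits, all of size four. The corresponding ideal
$I_X$ has $42$ variables and is generated by $21$ quadrics and
$7\cdot3^4=567$ quartics. It is an initial ideal of a homogeneous prime if and
only if the characteristic is two.


\section{Singularities along the smoothings}\label{sing}

Let $\Lambda=k$ in characteristic zero, and let $\Lambda$ be the ring of Witt
vectors of $k$ otherwise. Deformation functors are taken on local Artin
$\Lambda$-algebras with residue field $k$. Two $k$-points of schemes over $\Z$
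have the same {\it singularity type} if their deformation functors are joined
by a chain of smooth morphisms.

Fix a simple matroid $M$ of rank three and a realization $\rho\in R(M)(k)$. Let
$N=M_5$, and let $Y$ be the threefold of Proposition~\ref{threefold}.

\begin{lemma}\label{defY}
$\Def(Y)$ and $\Def(\rho)$ are joined by smooth morphisms.
\end{lemma}

\begin{proof}
For a smooth projective variety and a smooth subscheme of codimension at least
two, deformations of the blow-up are the same as deformations of the pair, see
\cite[\S2]{AZ}. We apply this twice. A deformation of $Y$ consists of a
deformation of the points $p_F$ in $\PP^3$, together with deformations of the
strict transforms of the lines in the blow-up of these points. A deformed
strict transform maps isomorphically onto a line in $\PP^3$. It meets each
relevant exceptional divisor in a section, so this line contains the
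corresponding deformed points. Conversely, it is the strict transform of that
line. Let $\mathcal C$ be the functor of deformations of all our points and
lines in $\PP^3$ which preserve the incidences. Since $\PP^3$ is rigid and
$\PGL_4$ is smooth, $\mathcal C\to\Def(Y)$ is smooth.

Choose a basis of $M$, that is, a triangle in $\Pi$. In any element of
$\mathcal C$ its three vertices span a plane, which contains its sides. Every
other $\ell_i$ with $i\in E_0$ passes through at least two distinct points
$p_F$ on these sides, so it stays in that plane too. Projecting the plane from
a fixed point gives a morphism $\mathcal C\to\Def(\rho)$. It is smooth, because
the remaining data are the plane, one line through each $p_F$, and five
arbitrary lines.
\end{proof}

Let $L$ be the restriction of $\cO(d,\dots,d)$ to $Y\subseteq(\PP^1)^E$. By
Serre vanishing and duality we can choose $d$ so large that
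\begin{equation}\label{vanish}
H^1(Y,L)=H^2(Y,L^{-1})=H^2(Y,T_Y\otimes L^{-1})=0 .
\end{equation}

\begin{lemma}\label{defS}
Let $\Sigma\in|L|$ be smooth, and let $\Sigma\subset\PP^n$ be any embedding by
sections of $L|_\Sigma$. Then $[\Sigma]\in\Hilb(\PP^n_\Z)$ has the singularity
type of $\rho$.
\end{lemma}

\begin{proof}
We have $H^j(Y,\cO)=0$ for $j>0$. So \eqref{vanish} gives
$H^1(\Sigma,\cO)=H^1(\Sigma,L)=0$. The second vanishing shows that
$\Def(Y,\Sigma)\to\Def(Y)$ is smooth. By \eqref{vanish} and the sequence
\[
0\to T_Y\otimes L^{-1}\to T_Y(-\log\Sigma)\to T_\Sigma\to0,
\]
the morphism $\Def(Y,\Sigma)\to\Def(\Sigma)$ is surjective on tangent spaces and
injective on obstruction spaces. Hence it is smooth as well. In particular,
$L|_\Sigma$ extends, as a normal bundle, to every deformation of $\Sigma$. The
extension is unique since $H^1(\Sigma,\cO)=0$, and its sections lift since
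$H^1(\Sigma,L)=0$. Therefore the forgetful morphism from the local Hilbert
functor to $\Def(\Sigma)$ is smooth. Now use Lemma~\ref{defY}.
\end{proof}

\begin{theorem}\label{murphy}
Let $X$ be the barycentric subdivision of $N^{(d)}$, a shellable flag complex
of dimension two. Every neighborhood of $[\PP(X)]$ in $\Hilb(\PP^n_k)$ contains
smooth surfaces at which $\Hilb(\PP^n_\Z)$ has the singularity type of $\rho$.
In particular, every singularity of finite type over $\Z$ occurs in this way.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the star with center $0$ and leaves $1,\dots,d$, and let
$S=\{0\}$. The poset of Definition~\ref{XN} is the poset of all faces of
$N^{(d)}$, including the empty one. Hence $X_N(\Gamma)$ is the cone over $X$.

For distinct $\gamma_1,\dots,\gamma_d\in k$ and $t\ne0$, consider the rational
normal curve
\[
C_t\subseteq\PP^d,\qquad
z\mapsto\Big(1:\frac{t}{z-\gamma_1}:\dots:\frac{t}{z-\gamma_d}\Big).
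\]
It contains the point $S$ and satisfies
$(\gamma_j-\gamma_l)x_jx_l=tx_0(x_j-x_l)$. Its flat limit at $t=0$ is therefore
contained in $\PP(\Gamma)$, and the two are equal because they have the same
Hilbert polynomial.

In the Hilbert scheme of the Segre space of $(\PP^d)^E$, let $\cH$ be the
closure of the set of subschemes $Y'$ with $(Y',\cO(1))\simeq(Y,L)$. By
Lemmas~\ref{pencils}, \ref{flat} and \ref{straight}, it contains successively
$Z_N(C_t,S)$, $Z_N(\PP(\Gamma),S)$ and $\PP(X_N(\Gamma))$. The coordinate of the
apex is a non-zero divisor on the last scheme and cuts out $\PP(X)$. Near this
pair of a scheme and a hyperplane, the hyperplane sections form a flat family.
By Bertini's theorem, $\PP(X)$ is thus a limit of smooth members of $|L|$.
Projection to the coordinates indexed by the vertices of $X$ is an embedding on
$\PP(X)$, hence on all nearby members of the family. Lemma~\ref{defS} and (M2)
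finish the proof.
\end{proof}

Dimension two cannot be lowered. For a graph $X$ one has
$H^1(\PP(X),\cO(1))=0$. So the nearby smooth curves are non-special, and they
are smooth points of the Hilbert scheme.

\begin{remark}
Theorem~\ref{murphy} has no analogue for spheres. Let $X$ be a sphere of
dimension $e\geq2$, and let $k$ have characteristic $p$. The subschemes $Z$
near $\PP(X)$ have Gorenstein coordinate rings whose top local cohomology has
socle $H^e(Z,\cO)$. Frobenius is non-zero on this line for $Z=\PP(X)$, hence
for all nearby $Z$. So these rings are Frobenius split, and by \cite{Zd} they
lift to the Witt vectors of length two. The obstruction to a graded lifting is
the same class in $T^2$, so $[Z]$ lifts too. Thus the singularity
$\Spec\F_p$ does not occur near $[\PP(X)]$.
\end{remark}


\section{Examples}\label{ex}

\begin{example}
Face numbers do not decide smoothability. There are ten combinatorial
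configurations $10_3$. The Desargues configuration is realizable over $\C$,
and one of the others is realizable over no field, see \cite{BS}. Both matroids
have ten flats with three elements and fifteen with two. So the two matroids
$M_5$ have equally many independent sets of each size, and the two complexes
$X_{M_5}(Q)$ have the same $f$-vector. By Theorem~\ref{main}, exactly one of the
two Stanley-Reisner threefolds is smoothable.
\end{example}

\begin{example}
The V\'amos matroid has eight elements and no circuit of size less than four,
and it is realizable over no field. It gives a Cohen-Macaulay complex on $48$
vertices whose ring is not a limit of graded domains in any characteristic.
More generally, take $\cV=\Spec\Z/\nu$ or $\cV=\Spec\Z[1/\nu]$ in
Corollary~\ref{allchar}. The set of characteristics in which $A_X$ is such a
limit can then be any finite set of primes, or the complement of any such set.
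\end{example}

\noindent
{\bf Example \ref{fano}.4} (finished)
Let $N$ be the matroid on $19$ elements from Example~\ref{fano}.2, let $d$ be
large, and let $X$ be the barycentric subdivision of $N^{(d)}$. In
characteristic two, $\PP(X)$ is a limit of smooth surfaces which lift to no
local Artin ring with $2\neq0$, although $\PP(X)$ itself is defined and flat
over $\Z$.


\section{Appendix: The Cohen-Macaulay quotient}\label{app}

The complex $X_N(Q)$ is not Cohen-Macaulay, since it carries the classes $e_i$.
We remove them, together with $H^2$, by dividing by a finite group.

Put $E_1=E_0\sqcup\mathcal F$, $h=\#E_1\geq6$ and $m=2^h-1-h$. Let
$G=\F_2^{E_1}$. We identify the ground set $E$ of $N=M_m$ with the set of
non-zero linear forms on $G$, in such a way that $E_1$ becomes the set of
coordinates. An element $g\in G$ acts on the $i$-th factor of $|Q|^E$ by
$\iota^{i(g)}$.

\begin{proposition}\label{quotient}
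The map $X_N(Q)\to X_N(Q)/G$ is a covering of simplicial complexes with group
$G$, and the quotient is Cohen-Macaulay over $\C$.
\end{proposition}

\begin{proof}
Write $X=X_N(Q)$.
\vspace{0.5ex}\\
{\em Step 1. The covering.}\\
An element $g\neq0$ acts by $\iota$ on $2^{h-1}\geq7$ factors. For a vertex $u$,
at most three of them belong to $\supp u$. So $u$ and $gu$ have opposite signs
in at least four coordinates. An element comparable to both would have all
these coordinates in its support, which is impossible. Hence distinct
translates of $u$ have distance at least three in $X$. It follows that $X/G$ is
a simplicial complex and that closed stars of vertices are mapped
isomorphically.
\vspace{0.5ex}\\
{\em Step 2. The links.}\\
Let $f=\supp u$. The elements below $u$ form the poset of non-empty proper
faces of a cube of dimension $\#f$. The elements above $u$ form the poset of
non-empty faces of the matroid $\link(f,N)^{(2)}$. The link of $u$ is the join
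of the two order complexes. So it is Cohen-Macaulay of dimension two. By
Reisner's criterion, it remains to show that $X/G$ has no reduced homology over
$\C$ below degree three.
\vspace{0.5ex}\\
{\em Step 3. The homology.}\\
The chain complex of $Q$ over $\C$ is a direct sum $K^0\oplus K^+\oplus K^-$.
Here $K^-$ is the anti-invariant part, $K^0$ is spanned by $[+]+[-]$, and $K^+$
is the kernel of the augmentation on the invariant part. Since $|Q|/\iota$ is
an interval, $K^+$ is acyclic. The chains on $S$ are spanned by $K^0$ and the
degree zero part of $K^-$. Moreover, $K^-$ is the augmented chain complex of
two points, shifted up by one.

By \eqref{cubes}, the cellular chain complex of $|X|$ splits into summands
indexed by the choice of one of $K^0,K^+,K^-$ for each $i\in E$. The summands
involving $K^+$ are acyclic, as the following argument shows.

Write $K^+=K'\oplus K''$, where $K'$ is spanned by the invariant chain
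$[+,0]+[-,0]$ and its boundary, and $K''$ is defined in the same way with
$\infty$. Both are acyclic and meet the chains on $S$ in zero. Let $f$ be the
set of those $i$ for which $K^+$ is chosen. Only bases $B\supseteq f$
contribute to the corresponding summand, and each of them contributes the full
factor $(K^+)^{\otimes f}$. So the summand is the tensor product of
$(K^+)^{\otimes f}$ with another complex, and it is acyclic if $f\neq\emptyset$.

The remaining summands are indexed by the set $T\subseteq E$ of those $i$ for
which $K^-$ is chosen. Such a summand is the augmented chain complex of the
matroid $(N|_T)^{(2)}$, shifted up by one. By shellability, its homology lies in
degree $\rk T$. The group $G$ acts on it by the character
$g\mapsto(-1)^{\sum_{i\in T}i(g)}$. Hence only the sets $T$ with
$\sum_{i\in T}i=0$ contribute to $H_\bullet(X/G,\C)=H_\bullet(X,\C)^G$. The
empty set gives $H_0=\C$. A non-empty such $T$ has at least three elements, and
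it is not contained in the linearly independent set $E_1$. So it contains one
of the elements $1,\dots,m$, and $\rk T=3$.
\end{proof}


\end{document}
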